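\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{ques}[lem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{claim}[lem]{Claim}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\out}{out}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Percolation of unsatisfied edges in the Edwards--Anderson spin glass on the hypercubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
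\maketitle

\begin{abstract}
We consider the Edwards--Anderson spin glass on $\bbZ^d$ with i.i.d.\ symmetric sub-Gaussian couplings $(J_e)$. An edge $xy$ is unsatisfied in a spin configuration $\sigma$ if $J_{xy}\sigma_x\sigma_y<0$. Berger and Tessler proved that in the plane these edges do not percolate at low temperature.

We show that this does not extend to higher dimensions. Our main result is that for large $d$ the unsatisfied edges form an infinite cluster containing a proportion $1-o(1)$ of the vertices. For almost every $J$ this holds simultaneously in all ground states and in all Gibbs states at all temperatures, with no invariance assumption. For the two notions of connectivity that generalise the planar dual lattice, we obtain percolation in every spin configuration, for $d\ge3$ and for $d\ge19$ respectively.

The main proof rests on a bound for the number of metastable configurations of an almost closed set of vertices: there are too few of them to satisfy a prescribed edge at every vertex.
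\end{abstract}

\section{Introduction}
\label{sec:intro}
\subsection{Model}
\label{subsec:model}
The Edwards--Anderson model \cite{EA} is defined as follows. The edges of $\bbZ^d$ carry i.i.d.\ \emph{couplings} $J=(J_e)$, whose joint law is denoted by $\bbP$. Throughout, the law of $J_e$ is fixed independently of $d$, is symmetric, has no atom at $0$, and satisfies
\begin{equation}
\label{eq:law}
\bbE[J_e^2]=1,\qquad \bbE[e^{tJ_e}]\le e^{Kt^2}\quad\text{for all }t\in\bbR,
\end{equation}
for some $K<\infty$. This covers the Gaussian and the $\pm1$ models.

The formal energy of $\sigma\in\{-1,1\}^{\bbZ^d}$ is $-\sum_{xy}J_{xy}\sigma_x\sigma_y$, and the \emph{local field} at $x$ is $h_x=\sum_{y\sim x}J_{xy}\sigma_y$. A \emph{ground state} is a configuration whose energy cannot be lowered by flipping finitely many spins. We call $\sigma$ \emph{stable} if $\sigma_xh_x\ge0$ for all $x$, that is, if no single flip lowers the energy. Every ground state is stable.

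\emph{Gibbs measures} for $J$ at inverse temperature $\beta\in[0,\infty)$ are defined by the Dobrushin--Lanford--Ruelle equations. We only need one consequence of these equations. If $Z$ is a finite set of pairwise non-adjacent vertices, then, given the spins outside $Z$, the spins in $Z$ are independent, and $\sigma_x=s$ with probability
\begin{equation}
\label{eq:DLR}
\frac{e^{\beta sh_x}}{2\cosh(\beta h_x)},\qquad s\in\{-1,1\}.
\end{equation}

An edge $xy$ is \emph{satisfied} if $J_{xy}\sigma_x\sigma_y>0$ and \emph{unsatisfied} otherwise. A \emph{plaquette} is a unit square of the lattice. It is \emph{frustrated} if the product of its four couplings is negative \cite{Toulouse}. Whatever $\sigma$ is, a plaquette is frustrated if and only if it has an odd number of unsatisfied edges.

There are three natural ways to connect unsatisfied edges.
\begin{itemize}
\item A \emph{cluster} is the vertex set of a connected component of the graph with vertex set $\bbZ^d$ formed by the unsatisfied edges. Isolated vertices count as clusters.
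\item A \emph{plaquette-cluster} is a component of the set of unsatisfied edges, two edges being adjacent when they lie in a common plaquette.
\item A \emph{cube-cluster} is defined likewise, two edges being adjacent when they lie in a common $d$-dimensional unit cube.
\end{itemize}
If each edge is replaced by its closed dual $(d-1)$-cell, plaquette-adjacency means sharing a $(d-2)$-face, while the cube-clusters correspond to the connected components of the union of the cells. For $d=2$ both notions reduce to connectivity in the dual lattice.

The \emph{lower density} of $S\subset\bbZ^d$ is $\liminf_n|S\cap\Lambda_n|/|\Lambda_n|$, where $\Lambda_n=\{-n,\dots,n\}^d$.

\subsection{Related works}
\label{subsec:background}
At $\beta=0$, under the joint law of couplings and spins, the unsatisfied edges form Bernoulli percolation with parameter $1/2$. At low temperature they are rarer and strongly dependent. Berger and Tessler \cite{BT} (see also \cite{Tessler}) studied them in the plane, drawn on the dual lattice. They proved that all components are finite in translation-invariant ground states, and in translation-invariant Gibbs states at low enough temperature. Their arguments are planar. To our knowledge, it has remained open whether the conclusion persists in higher dimensions. A basic obstacle is that little is known about the low-temperature states there; even their number is unknown.

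Other percolation processes attached to the model have received more attention. The Fortuin--Kasteleyn clusters were studied in \cite{GKN}, and the two-replica ``blue'' clusters in \cite{MNS} and recently in \cite{Pei}. These consist of \emph{satisfied} edges, which low temperature favours. The geometry of the frustrated plaquettes, which involves no spins, was investigated by Bovier and Fr\"ohlich \cite{BF}. For $d=3$ their dual edges form the uniform even subgraph of the dual lattice, which is known to percolate \cite{HKK}.

Finally, the expected number of stable configurations of the Sherrington--Kirkpatrick model on $n$ spins is $e^{(0.199\ldots+o(1))n}$. This was computed in \cite{TE,BM}; see \cite{ADLO} for a rigorous treatment. A lattice version of the upper bound, with a weaker constant, is central to our proof.

\subsection{Results}
\label{subsec:results}
Our main result is that in high dimensions the unsatisfied edges percolate in every equilibrium state, and that one cluster takes up almost all of the lattice.

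\begin{thm}
\label{th:general}
For every $\delta>0$ there is $d_0$, depending only on $\delta$ and the law of $J_e$, such that for $d\ge d_0$ and $\bbP$-almost every $J$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every stable configuration, and in particular every ground state, has an infinite cluster of lower density at least $1-\delta$.
\item For every $\beta\in[0,\infty)$ and every Gibbs measure $\mu$ for $J$ at inverse temperature $\beta$, the same is true of $\mu$-almost every configuration.
\end{enumerate}
\end{thm}

The exceptional set of couplings does not depend on the temperature or on the state. Some assumption on $\sigma$ is necessary. Indeed, the edges between the hyperplanes $x_1=2k$ and $x_1=2k+1$, $k\in\bbZ$, are disjoint, so they can all be satisfied at once. Every cluster is then confined to a slab and has density zero.

For the dual notions of connectivity no assumption on $\sigma$ is needed, and the dimensions are explicit.

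\begin{thm}
\label{th:plaquette}
Let $d\ge19$. For $\bbP$-almost every $J$, every spin configuration has an infinite plaquette-cluster.
\end{thm}

\begin{thm}
\label{th:cube}
Let $d\ge3$. For $\bbP$-almost every $J$, every spin configuration has an infinite cube-cluster.
\end{thm}

Theorem~\ref{th:cube} is a simple consequence of the known percolation of frustrated plaquettes, and we include a short proof for completeness. It shows that for cube-clusters the theorem of Berger and Tessler fails in every dimension above two. For the other two notions we do not determine the exact range of dimensions: $3\le d\le18$ remains open for plaquette-clusters, and $3\le d<d_0$ for clusters.

\subsection{Ideas of the proofs}
\label{subsec:sketch}

\subsubsection{High dimensions}
\label{subsubsec:sketch:general}
Since we cannot describe the ground states, we take a union bound over all stable configurations. If $S$ is a union of clusters, then all the edges leaving $S$ are satisfied. The aim is to show that no such $S$ can cut a given large region into two substantial parts.

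A first union bound shows that the cut has at most three edges per vertex, because each edge costs a factor $1/2$, while each vertex offers only four choices for its spin and its side. This does not finish the proof, as a flat cut is a matching and can always be satisfied. We prove that every sparse balanced cut contains something resembling a flat one, which we call a wall. This is a set of $n$ vertices, occupying a positive fraction of the region, such that each of them meets the cut and almost all their neighbours are again in the set. Walls are found with the help of the Kahn--Kalai--Linial theorem \cite{KKL}, and only $e^{o(n)}$ of them need to be considered.

Next comes the competition which drives the proof. Satisfying an edge at each vertex of the wall costs a factor $2^{-n/2}=e^{-0.346\ldots n}$ or less. As the wall is almost closed, its spins have to be nearly stable on their own, and we show that the expected number of such configurations is at most $e^{0.324n}$. So a wall with satisfied cut edges contains many unstable spins. This is impossible in a ground state and unlikely at low temperature. At higher temperatures thermal fluctuations destroy the wall directly.

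The choice of region matters. A box needs side of order $d$ before its outer boundary becomes negligible, and a cut may then occupy a vanishing fraction of it. We use instead a product of two-sided geometric weights, whose level sets are $\ell^1$-neighbourhoods of a unit cube. These have a small outer boundary, and the weights satisfy a Poincar\'e inequality whose constant does not depend on $d$.

\subsubsection{The dual clusters}
\label{subsubsec:sketch:dual}
Here the couplings alone force an infinite component. If a three-dimensional cube has exactly two frustrated faces, then by parity their unsatisfied edges lie in the same plaquette-cluster. Chains of such cubes contain a mixed site-bond percolation on $\bbZ^{d-2}$ with parameters $1/2$ and $1/8$, which percolates for $d\ge19$. For cube-clusters any chain of frustrated faces suffices, and we find one by comparison with planar bond percolation.

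\section{High dimensions---proof of Theorem~\ref{th:general}}
\label{sec:high}
In this section we prove Theorem~\ref{th:general}, taking for granted Lemma~\ref{lem:stable} from Appendix~\ref{app}. Fix $\delta\in(0,1/10)$. The letters $c$ and $C$ denote positive constants, depending only on $\delta$ and the law of $J_e$, which may change from line to line. Asymptotic notation refers to $d\to\infty$ and is uniform in all other variables, and $d$ is assumed large. We write $t_-=\max(-t,0)$ and set
\[q=\frac{100}{101},\qquad r=\left\lfloor\sqrt{\log d}\right\rfloor,\qquad\eta=r^{-1/2},\qquad I=\{50d,\dots,200d\}.\]

Let $Q=\{0,1\}^d$ and let $|x|$ be the $\ell^1$-distance from $x$ to $Q$. Put $B_R=\{x\in\bbZ^d:|x|\le R\}$ and $b_R=|B_R|$. For $R\ge50d$ we have $B_R\supset\{-50,\dots,50\}^d$, so $b_R\ge100^d$. Define a product probability measure on $\bbZ^d$ by
\[\nu(x)=\left(\frac{1-q}{2}\right)^dq^{|x|}.\]
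The weights of adjacent vertices differ by a factor of at most $1/q$. With $\lambda_R=(1-q)\left(\frac{1-q}2\right)^dq^R$, every $f\ge0$ satisfies
\begin{equation}
\label{eq:layers}
\nu(f)=\sum_{R\ge0}\lambda_R\sum_{x\in B_R}f(x).
\end{equation}
The sequence $(\lambda_Rb_R)_{R\ge0}$ is the law of a sum of $d+1$ independent geometric variables of mean $q/(1-q)=100$. Therefore
\begin{equation}
\label{eq:tail}
\sum_{R\notin I}\lambda_Rb_R\le e^{-cd}.
\end{equation}

For $S\subset\bbZ^d$, let $\partial S$ be the set of edges with exactly one end in $S$, and let $\deg(x)$ be the number of edges of $\partial S$ at $x$. We call $S$ \emph{sparse} if, for every $R\in\{50d,\dots,200d+4\}$, at most $3b_R$ edges of $\partial S$ have both ends in $B_R$. For such a set
\begin{equation}
\label{eq:sparse}
\sum_{x\in B_R}\deg(x)\le6b_{R+1}\qquad\text{for }50d\le R\le200d+3,
\end{equation}
and \eqref{eq:layers} and \eqref{eq:tail} give
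\begin{equation}
\label{eq:meandeg}
\nu(\deg)\le6/q+2de^{-cd}\le7.
\end{equation}

The constant $\rho=\rho(\delta)>0$ in the next definition is fixed in the proof of Proposition~\ref{prop:walls}.

\begin{defn}
\label{def:wall}
A \emph{wall} of radius $R\in I$ is a triple $(X,Y,F)$, with $X\subset B_R$ and $X\subset Y\subset B_{R+1}$, such that
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $|X|\ge\rho b_{R+4}$ and $|Y|\le1.02|X|$;
\item\label{W2} at most $\eta d|X|$ edges join $X$ to $\bbZ^d\setminus Y$;
\item\label{W3} $F=\{e_x:x\in X\}$, where each $e_x$ is an edge joining $x$ to a vertex of $Y$.
\end{enumerate}
\end{defn}

The first step is deterministic.

\begin{prop}
\label{prop:walls}
There are $\rho>0$ and, for each $R\in I$, a family $\cW_R$ of at most $\exp(o(b_{R+4}))$ walls of radius $R$ with the following property. If $S$ is sparse and $\delta\le\nu(S)\le1-\delta$, then $F\subset\partial S$ for some $(X,Y,F)\in\bigcup_{R\in I}\cW_R$.
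\end{prop}

\begin{proof}
Let $S$ be as in the statement. By \eqref{eq:meandeg} and the pigeonhole principle, there is $D\in\{r,r^2,\dots,r^r\}$ such that
\begin{equation}
\label{eq:gap}
\nu\left(\deg\cdot\1_{D<\deg\le rD}\right)\le7/r.
\end{equation}
Note that $D\to\infty$ and $D=d^{o(1)}$. Call $x$ \emph{light} if $\deg(x)\le D$. Let $W$ be the set of light vertices joined to a light vertex by an edge of $\partial S$.

\begin{claim}
\label{claim:large}
There is $\rho_0=\rho_0(\delta)>0$ such that $\nu(W)\ge\rho_0$.
\end{claim}
\begin{proof}
Let $z\in\bbZ^d$ have i.i.d.\ coordinates, each equal to $k$ with probability $\frac{1-q}{1+q}q^{|k|}$. Let $u$ be uniform on $Q$ and independent of $z$. Then $z+u$ has law $\nu$. We first show that there is an absolute constant $\gamma>0$ such that, for all bounded $f$,
\begin{equation}
\label{eq:poincare}
\bbE\left[\Var(f(z+u)\mid z)\right]\ge\gamma\Var(f(z+u)).
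\end{equation}
In dimension one, write $\Delta_k=f(k+1)-f(k)$. The left-hand side is a constant multiple of $\sum_kq^{|k|}\Delta_k^2$. For $m\ge1$ the Cauchy--Schwarz inequality gives
\[(f(m)-f(0))^2\le Cq^{-m/2}\sum_{k=0}^{m-1}q^{k/2}\Delta_k^2,\]
and there is a similar bound for $m<0$. Multiplying by $q^{|m|}$ and summing over $m$ proves \eqref{eq:poincare} for $d=1$. In other words, the operator $f\mapsto\bbE[f(z+u)\mid z]$, which preserves constants and means, has norm at most $\sqrt{1-\gamma}$ on centred functions in $L^2$. Its tensor powers then have the same property, which is \eqref{eq:poincare} for all $d$.

Let $V(z)$ be the variance of $\1_S$ under the uniform measure on the cube $z+Q$, and let $T(z)$ be the average of $\deg$ on that cube. Put $v=\gamma\delta/4$. By \eqref{eq:poincare} we have $\bbE V\ge2v$. Since $V\le1/4$, the event $V\ge v$ has probability at least $4v$. By \eqref{eq:meandeg}, the event $T>7/v$ has probability at most $v$. So with probability at least $3v$ both $V\ge v$ and $T\le7/v$.

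Fix such a $z$. Let $p_i$ be the proportion of the edges of $z+Q$ in direction $i$ that belong to $\partial S$, so that $\sum_ip_i\le T(z)$. Talagrand's form \cite{Talagrand} of the Kahn--Kalai--Linial theorem states that
\[V(z)\le C\sum_{i=1}^d\frac{p_i}{\log(e/p_i)}\]
with an absolute constant $C$. Hence $p_i\ge\kappa$ for some $i$, where $\kappa=\kappa(v)>0$. The edges in direction $i$ form a perfect matching of the cube. So the proportion of its vertices lying in $W$ is at least $\kappa$ minus twice the proportion of its vertices that are not light. Averaging over $z$ and using \eqref{eq:meandeg}, we get $\nu(W)\ge3v\kappa-14/D\ge2v\kappa$.
\end{proof}

For $x\in W$ let $\out(x)$ be the number of neighbours of $x$ outside $W$, and set $\out(x)=0$ for $x\notin W$.

\begin{claim}
\label{claim:closed}
We have $\nu(\out)\le Cd/r$.
\end{claim}
\begin{proof}
For each $x\in W$ fix a light vertex $x'$ with $xx'\in\partial S$. For a neighbour $y\notin W$ of $x$, put $y'=y+x'-x$. We must bound the sum of $\nu(x)$ over all such pairs $(x,y)$.

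For each $x$ there are at most $2D$ choices of $y$ with $xy\in\partial S$ or $x'y'\in\partial S$. These pairs contribute at most $2D\le d/r$. For any other pair, $y$ is on the same side of $\partial S$ as $x$, and $y'$ on the same side as $x'$. Thus $yy'\in\partial S$. Since $y\notin W$, one of $y$ and $y'$ is not light, and one of the following cases occurs.
\begin{itemize}
\item One of $\deg(y)$ and $\deg(y')$ lies in $(D,rD]$. By \eqref{eq:gap}, the set of possible $y$ has $\nu$-measure at most $C/r$. Each $y$ has $2d$ neighbours, so the contribution is at most $Cd/r$.
\item We have $\deg(y)>rD$. By \eqref{eq:meandeg}, such vertices have $\nu$-measure at most $7/(rD)$. The contribution is at most $Cd/(rD)$.
\item We have $\deg(y')>rD$. Given $y'$, there are at most $2d$ choices for the light vertex $x'$, then at most $D$ choices for $x$, and these determine $y$. Since $\nu(x)\le q^{-2}\nu(y')$, the contribution is at most $2dDq^{-2}\cdot7/(rD)\le Cd/r$.\qedhere
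\end{itemize}
\end{proof}

We now choose the radius. Set $\rho=\rho_0/400$, $w_R=|W\cap B_R|$ and
\[\alpha_R=1.02w_R-w_{R+1}-\rho b_{R+4}-\frac1{\eta d}\sum_{x\in B_R}\out(x).\]
Since $\lambda_R=1.01\lambda_{R+1}$, the identity \eqref{eq:layers} and the two claims give
\[\sum_{R\ge0}\lambda_R\alpha_R\ge0.01\nu(W)-2\rho-\frac{C}{\eta r}\ge\frac{\rho_0}{200}-o(1).\]
As $\alpha_R\le b_R$, the radii outside $I$ contribute at most $e^{-cd}$ by \eqref{eq:tail}. So $\alpha_R>0$ for some $R\in I$. Take $X=W\cap B_R$ and $Y=W\cap B_{R+1}$. Because $w_{R+1}\ge w_R$, the inequality $\alpha_R>0$ implies \ref{W1} and \ref{W2}. For $x\in X$, let $e_x$ be the first edge of $\partial S$, in a fixed order, that joins $x$ to a light vertex. This vertex lies in $Y$. We have constructed a wall with $F\subset\partial S$.

Let $\cW_R$ be the family of all walls of radius $R$ obtained in this way as $S$ varies. Such a wall is determined by $D$ and $S\cap B_{R+3}$. The next claim therefore completes the proof. It is an elementary instance of the approximation method for counting cuts in high dimensions, for which see \cite{Sapozhenko,LM}.

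\begin{claim}
\label{claim:count}
For $R\in I$, the number of sets $S\cap B_{R+3}$ with $S$ sparse is at most $\exp(Cb_{R+4}(\log d)/d)$.
\end{claim}
\begin{proof}
Write $b=b_{R+4}$. Following \cite{GW}, give $x$ the colour $\sum_iix_i$ modulo $2d+1$. Each colour $j$ appears exactly once among $x$ and its neighbours, say at $\pi_j(x)$. Let $S_j$ be the set of vertices of colour $j$ in $S\cap B_{R+4}$, and let
\[S_j'=\{x\in B_{R+3}:\1_S(x)\ne\1_S(\pi_j(x))\}.\]
The triple $(j,S_j,S_j')$ determines $S\cap B_{R+3}$. By \eqref{eq:sparse} we have $\sum_j(|S_j|+|S_j'|)\le7b$, so for some $j$ both sets have size at most $4b/d$. The number of such triples is at most
\[(2d+1)\Bigg(\sum_{k\le4b/d}\binom bk\Bigg)^2\le\exp(Cb(\log d)/d).\qedhere\]
\end{proof}
This proves Proposition~\ref{prop:walls}.
\end{proof}

We turn to the probability of satisfying a wall. We need a uniform bound on local fields.

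\begin{lem}
\label{lem:fields}
Let $B$ be a set of $b$ vertices, and let $E$ be a set of edges with both ends in $B$. With $\bbP$-probability at least $1-e^{-b}$, every $\sigma$ satisfies
\[\sum_{x\in B}\Bigg|\sum_{y:\,xy\in E}J_{xy}\sigma_y\Bigg|\le C\sqrt{b|E|}.\]
\end{lem}
\begin{proof}
The left-hand side is the maximum over $\tau\in\{-1,1\}^B$ of the sum $\sum_{xy\in E}J_{xy}(\tau_x\sigma_y+\tau_y\sigma_x)$. By \eqref{eq:law}, each such sum exceeds $t>0$ with probability at most $\exp(-t^2/(16K|E|))$. There are $4^b$ choices of $\sigma$ and $\tau$ on $B$.
\end{proof}

\begin{prop}
\label{prop:cost}
Let $(X,Y,F)$ be a wall and let $n=|X|$. With $\bbP$-probability at least $1-e^{-cn}$, the couplings have both of the following properties.
\begin{enumerate}[label=(\alph*)]
\item No stable configuration satisfies all the edges of $F$.
\item For every $\beta\in[0,\infty)$ and every Gibbs measure $\mu$ at inverse temperature $\beta$, we have $\mu$-almost surely
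\[\mu\left(\text{all edges of $F$ are satisfied}\mid\sigma_y,\ y\notin X\right)\le e^{-cn}.\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the radius of the wall. Let $E_1$ be the set of edges outside $F$ that have one end in $X$ and the other in $Y$. Let $E_0$ be the set of all other edges meeting $X$. By \ref{W2} and \ref{W3},
\[|E_0|\le(\eta d+1)n\le2\eta dn,\qquad|F|\ge n/2.\]
For $x\in X$ write $h_x=h_x^0+h_x^1$, where $h_x^i$ is the contribution of the edges of $E_i$. We apply Lemma~\ref{lem:fields} to $E_0$ and to $E_0\cup E_1$, with $B=B_{R+4}$. Since $n\le b_{R+4}\le n/\rho$, with probability at least $1-2e^{-n}$ every $\sigma$ satisfies
\begin{equation}
\label{eq:fields}
\sum_{x\in X}|h_x^0|\le C\sqrt{\eta d}\,n,\qquad\sum_{x\in X}|h_x|\le C_1\sqrt d\,n,
\end{equation}
for a constant $C_1$.

Now fix the spins on $Y$. By symmetry, the variables $J_{xy}\sigma_x\sigma_y$ for $xy\in E_1\cup F$ are i.i.d.\ with the law of $J_e$. So all edges of $F$ are satisfied with probability at most $2^{-n/2}$. By Lemma~\ref{lem:stable}, whose constant we denote by $c_1$, the event
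\[\sum_{x\in X}(\sigma_xh^1_x)_-\le2c_1\sqrt d\,n\]
has probability at most $e^{-0.37n}$. The two events are independent, because $E_1\cap F=\varnothing$. The probability that both occur for some choice of spins on $Y$ is therefore at most
\[2^{1.02n}\cdot2^{-n/2}\cdot e^{-0.37n}\le e^{-0.009n},\]
as $0.52\log2<0.361$. Recall that $\eta\to0$. We conclude that, with probability at least $1-e^{-cn}$, the bounds \eqref{eq:fields} hold and
\begin{equation}
\label{eq:unstable}
\sum_{x\in X}(\sigma_xh_x)_-\ge c_1\sqrt d\,n\quad\text{whenever $\sigma$ satisfies all edges of }F.
\end{equation}
Fix such couplings. Then (a) is immediate. For (b), we split $X$ into its two parity classes and distinguish two ranges of temperature.

Suppose first that $\beta\sqrt d\ge8/c_1$. If all edges of $F$ are satisfied, then by \eqref{eq:unstable} one of the two classes, say $Z$, has $\beta\sum_{x\in Z}(\sigma_xh_x)_-\ge4n$. For either class, conditionally on the spins outside it, the variables $e^{\beta(\sigma_xh_x)_-}$ are independent and have mean at most $2$, by \eqref{eq:DLR}. The probability in (b) is thus at most $2\cdot2^ne^{-4n}\le e^{-n}$.

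Suppose now that $\beta\sqrt d<8/c_1$. Let $Z$ be the larger class, and condition on all spins outside $Z$. This determines $h_x$ for $x\in Z$. By \eqref{eq:fields}, at least $n/4$ vertices $x\in Z$ have $|h_x|\le4C_1\sqrt d$. For each of them, $e_x$ is satisfied for exactly one value of $\sigma_x$, and this value has conditional probability at most $(1+e^{-64C_1/c_1})^{-1}$. Conditional independence gives (b).
\end{proof}

It remains to pass from one region to the whole lattice. We use the following consequence of \cite[Theorem 1.3]{LSS}. Suppose that a $\{0,1\}$-valued field $(V_z)_{z\in\bbZ^d}$ satisfies
\begin{equation}
\label{eq:LSS}
\Pr\left(V_z=0\mid V_{z'},\ \|z'-z\|_\infty\ge2\right)\le p\quad\text{a.s., for all }z,
\end{equation}
where $p^{1/3^d}\le1/3$. Then it stochastically dominates an i.i.d.\ Bernoulli field with parameter $1-3p^{1/3^d}$.

\begin{proof}[Proof of Theorem~\ref{th:general}]
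We say that the origin is \emph{good} if the couplings satisfy the following two conditions.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} For every $R\in\{50d,\dots,200d+4\}$, there is no pair $(\sigma,S)$ such that more than $3b_R$ edges of $\partial S$ have both ends in $B_R$ and all of these edges are satisfied.
\item\label{G2} The bounds \eqref{eq:fields} and \eqref{eq:unstable}, and hence the conclusions of Proposition~\ref{prop:cost}, hold for every wall in $\bigcup_{R\in I}\cW_R$.
\end{enumerate}
For a given $R$, condition \ref{G1} fails with probability at most $4^{b_R}2^{-3b_R}$. A wall of radius $R$ has $n\ge\rho b_{R+4}\ge\rho100^d$, while $|\cW_R|\le\exp(o(b_{R+4}))$. So the origin is good with probability at least $1-\exp(-c100^d)$.

We say that the origin is \emph{split} in $\sigma$ if all edges of $F$ are satisfied for some wall in $\bigcup_{R\in I}\cW_R$. Good and split vertices $a\in\bbZ^d$ are defined by translation. Both properties depend only on the couplings and spins in $a+B_{200d+4}$. A good vertex is never split in a stable configuration. By the same union bound, under any Gibbs measure a good vertex $a$ is split with probability at most $\exp(-c100^d)$, conditionally on the spins outside $a+B_{200d}$.

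Write $\nu_a=\nu(\cdot-a)$.

\begin{claim}
\label{claim:giant}
Let $\Gamma\subset\bbZ^d$ be a nonempty connected set of vertices that are good and not split. Then there is a cluster $\cC$ with $\nu_a(\cC)>1-\delta$ for all $a\in\Gamma$. Its lower density is at least $1-\delta$ times that of $\Gamma$.
\end{claim}
\begin{proof}
Let $a\in\Gamma$ and let $S$ be a union of clusters. All edges of $\partial S$ are satisfied, so $S-a$ is sparse by \ref{G1}. As $a$ is not split, Proposition~\ref{prop:walls} gives $\nu_a(S)\notin[\delta,1-\delta]$. Now add the clusters one at a time. The measure of their union must jump over $[\delta,1-\delta]$, so some cluster $\cC_a$ has measure greater than $1-2\delta$. Taking $S=\cC_a$ shows that in fact $\nu_a(\cC_a)>1-\delta$.

If $a,a'\in\Gamma$ are adjacent, then $\nu_{a'}(\cC_a)\ge q(1-\delta)>1/2$, so $\cC_a=\cC_{a'}$. Hence all the $\cC_a$ are equal to one cluster $\cC$. Finally, $\sum_a\nu_a(x)=1$ for every $x$, which gives
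\[|\cC\cap\Lambda_n|\ge\sum_{a\in\Gamma\cap\Lambda_n}\nu_a(\cC\cap\Lambda_n)\ge(1-\delta)|\Gamma\cap\Lambda_n|-\sum_{a\in\Lambda_n}\nu_a(\bbZ^d\setminus\Lambda_n).\]
The last sum is negligible compared with $|\Lambda_n|$ as $n\to\infty$.
\end{proof}

Let $L=500d$, and partition $\bbZ^d$ into the blocks $Lz+\{0,\dots,L-1\}^d$. Set $U_z=1$ if all vertices of block $z$ are good, and $V_z=1$ if no good vertex of block $z$ is split. Otherwise these variables are $0$. If $\|z-z'\|_\infty\ge2$, the regions on which the variables of the two blocks depend are disjoint. So $U$ satisfies \eqref{eq:LSS} under $\bbP$, with $p=L^d\exp(-c100^d)$. For every $J$, the field $V$ satisfies it with the same $p$ under every Gibbs measure. Both fields therefore dominate an i.i.d.\ Bernoulli field with parameter $s=1-3p^{1/3^d}=1-o(1)$.

Let $\cA\subset\{0,1\}^{\bbZ^d}$ be the increasing event that the sites with value $1$ contain a connected set of lower density at least $1-\delta$. For large $d$, site percolation with parameter $s^2$ belongs to $\cA$ almost surely. Indeed, its infinite cluster is unique \cite{BK}, and its density is at least the percolation probability of $\bbZ^2$ with the same parameter, which tends to $1$.

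Let $\omega$ be an i.i.d.\ field with parameter $s$, independent of $J$. The pointwise product $U\omega$ belongs to $\cA$ almost surely. By Fubini's theorem, for almost every $J$ we have $U\omega\in\cA$ for almost every $\omega$. Fix such a $J$, noting that this condition involves no temperature and no state. Then $U\in\cA$, and $V\equiv1$ for stable configurations, so $UV\in\cA$ for all of them. Under any Gibbs measure $V$ dominates $\omega$, so $UV\in\cA$ almost surely.

In either case, the corresponding blocks form a connected set $\Gamma$ of good vertices that are not split, with lower density at least $1-\delta$. By Claim~\ref{claim:giant}, there is a cluster of lower density at least $(1-\delta)^2$. Since $\delta$ was arbitrary, the theorem follows.
\end{proof}

\section{Explicit dimensions---proof of Theorems~\ref{th:plaquette} and~\ref{th:cube}}
\label{sec:low}
Only the signs of the couplings matter in this section. They are i.i.d.\ and uniform.

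\begin{proof}[Proof of Theorem~\ref{th:plaquette}]
Fix a spin configuration and a plaquette-cluster $\cC$. Call a plaquette \emph{odd} if it contains an odd number of edges of $\cC$. All the unsatisfied edges of a plaquette lie in one plaquette-cluster, so odd plaquettes are frustrated. Each edge of a three-dimensional unit cube lies on two of its faces, so such a cube has an even number of odd faces. Consequently, if a cube has exactly two frustrated faces and one of them is odd, then so is the other. Moreover, every frustrated plaquette is odd for some choice of $\cC$. It therefore suffices to find an infinite sequence of distinct plaquettes in which any two consecutive ones are the only frustrated faces of some cube.

We work in $\bbZ^{19}=\bbZ^2\times\bbZ^m$, with $m=17$. Declare $z\in\bbZ^m$ open if the plaquette $\{0,1\}^2\times\{z\}$ is frustrated. For each bond $zz'$ of $\bbZ^m$, select three of the four side faces of the cube $\{0,1\}^2\times\{z,z'\}$, and declare the bond open if none of the three is frustrated. The four edges joining the two plaquettes belong to no other cube of this form. Given all other couplings, their signs make the states of the three faces independent and uniform. We thus obtain an independent mixed percolation, with site parameter $1/2$ and bond parameter $1/8$. A cube has an even number of frustrated faces. So if a bond and both its ends are open, the fourth side face is not frustrated either. It remains to show that this mixed percolation has an infinite open path.

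We use the second moment method for oriented paths, as in \cite{CD}. Let $N_n$ be the number of paths of length $n$ from the origin, with steps in the positive coordinate directions, whose bonds and whose sites other than the origin are all open. Consider two independent uniform oriented walks from the origin. Let $M$ be the number of times in $\{1,\dots,n\}$ at which they coincide, and let $M'$ be the number of bonds they share up to time $n$. Then
\[\frac{\bbE[N_n^2]}{(\bbE N_n)^2}=\bbE\left[2^M8^{M'}\right]\le\sum_{k\ge0}\left(\frac{16}{m}+2\theta\right)^k,\]
where $\theta$ is the probability that the first positive meeting time is finite and at least $2$. The inequality follows by decomposing at the successive meeting times.

Let $u_k$ be the largest probability of a position of the walk at time $k$, so that $\theta\le\sum_{k\ge2}u_k$. The sequence $(u_k)$ is non-increasing and $u_k\le k!/m^k$. By Stirling's bounds,
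\[u_{mj}=\frac{(mj)!}{(j!)^mm^{mj}}\le e\sqrt{mj}\,(2\pi j)^{-m/2}.\]
For $m=17$ this gives $m\sum_{j\ge1}u_{mj}<10^{-4}$, and hence
\[\theta\le\frac2{17^2}+\frac6{17^3}+13\cdot\frac{24}{17^4}+10^{-4}<0.02.\]
Since $16/17+0.04<1$, the ratio of moments is bounded, so $\inf_n\bbP(N_n>0)>0$. An infinite open path thus exists with positive probability, and then almost surely by Kolmogorov's zero-one law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cube}]
It suffices to treat $d=3$. Consider two consecutive horizontal layers of unit cubes, indexed by $\bbZ^2\times\{0,1\}$. Declare the bond between two adjacent cubes open if their common face is frustrated. Along an infinite open path each of these faces contains an unsatisfied edge, and consecutive faces lie in a common cube. Such a path therefore yields an infinite cube-cluster in every configuration.

The bonds are open independently with probability $1/2$. To see this, it is enough to check that every nonempty finite set of the faces in question covers some edge an odd number of times, since the product of their signs is then centred. Otherwise the set would be the boundary of a nonempty finite set of cubes, and would contain horizontal faces at two different heights. But the horizontal faces in question all lie at the same height.

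We now explore the projection of an open cluster to $\bbZ^2$, keeping one lift of each site reached. Lifted explorations of this kind are used in \cite{BS,HL}. Initially only the origin is reached. We treat the reached sites one at a time, and each of them once. When treating $x$, with lift $(x,i)$, we test in turn each neighbour $y$ not yet reached.
\begin{itemize}
\item If the bond from $(x,i)$ to $(y,i)$ is open, $y$ is reached with lift $(y,i)$.
\item Otherwise, if the vertical bond at $x$ and the bond from $(x,1-i)$ to $(y,1-i)$ are both open, $y$ is reached with lift $(y,1-i)$.
\item Otherwise, the test fails.
\end{itemize}
All lifts lie in one open cluster, and none of the bonds used to treat $x$ has been examined before. Given the vertical bond at $x$, the tests at $x$ are independent. They succeed with probability $3/4$ if it is open and $1/2$ if it is closed. Given the outcomes of at most three of these tests, the odds that it is open are at least $(1/2)^3$, so its probability of being open is at least $1/9$. Hence each test succeeds with probability at least $1/2+1/36$, conditionally on all earlier outcomes.

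The set of reached sites therefore dominates the cluster of the origin in bond percolation on $\bbZ^2$ with parameter $19/36$. This is supercritical, as the critical probability is $1/2$ \cite{Kesten}. The zero-one law completes the proof.
\end{proof}

\section{Open problems}
\label{sec:open}
The value of $d_0$ produced by Section~\ref{sec:high} is enormous, and the method says nothing about small dimensions.

\begin{ques}
What is the smallest $d$ for which ground states have an infinite cluster of unsatisfied edges? In particular, is there one for $d=3$?
\end{ques}

The proof of Theorem~\ref{th:plaquette} only uses parallel plaquettes and oriented paths, so we do not expect the dimension $19$ to be optimal.

\begin{ques}
Does Theorem~\ref{th:plaquette} hold for all $d\ge3$, at least for ground states?
\end{ques}

Theorem~\ref{th:general} does not exclude further infinite clusters of small density. In the other direction, the example following it rules out clusters of positive density, but not infinite ones.

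\begin{ques}
Let $d$ be large. Is the infinite cluster unique in every ground state? Does every spin configuration, stable or not, have an infinite cluster?
\end{ques}

\appendix
\section{The probability of being almost stable}
\label{app}
The lemma below bounds the probability that a given configuration is almost stable on a given set. In the mean-field model the exact rate is $\log2-0.199\ldots\approx0.49$ \cite{TE,BM,ADLO}. We obtain $0.37$, which suffices because it exceeds $\frac12\log2$. As in the mean-field computation, the correlation between the fields is represented by a Gaussian shift.

\begin{lem}
\label{lem:stable}
There is an absolute constant $c_1>0$ such that the following holds whenever $\eta=\eta(d)\to0$ and $d$ is large enough. Let $X\subset\bbZ^d$ have $n$ vertices. Let $E$ consist of all the edges meeting $X$, except for at most $2\eta dn$ of them. Then
\[\bbP\Bigg(\sum_{x\in X}\Bigg(\sum_{e\in E:\,e\ni x}J_e\Bigg)_-\le2c_1\sqrt d\,n\Bigg)\le e^{-0.37n}.\]
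\end{lem}

\begin{proof}
Put $g_x=(2d)^{-1/2}\sum_{e\in E:\,e\ni x}J_e$. For $a>0$ define
\[\varphi(t)=-\log\left(1+e^{-at-\sqrt a}\right),\qquad G(t)=\bbE\left[e^{\varphi(N+t)}\right],\]
where $N$ is a standard Gaussian variable. The function $\varphi$ is concave and $a$-Lipschitz, and its second and third derivatives are bounded. As a convolution of log-concave functions, $G$ is log-concave \cite{Prekopa}. Writing $m=G'(0)/G(0)$, we get
\[\log G(t)\le\log G(0)+mt\le\log G(0)+\frac{m^2}{1.98}+0.495t^2.\]
As $a\to\infty$, the function $e^\varphi$ tends to $\1_{[0,\infty)}$. Hence $G(0)\to1/2$ and $G'(0)=\bbE[Ne^{\varphi(N)}]\to(2\pi)^{-1/2}$, so that $m^2\to2/\pi$. Since $\log2-1/(0.99\pi)>0.3716$, we may fix $a$ so large that, for all $t\in\bbR$,
\begin{equation}
\label{eq:G}
\log G(t)\le-0.371+0.495t^2,\qquad\varphi(t)\ge-at_--10^{-4}.
\end{equation}
Set $c_1=10^{-4}/(2a)$ and $\Psi=\exp\left(\sum_{x\in X}\varphi(g_x)\right)$. On the event in the statement, $\Psi\ge\exp(-2\cdot10^{-4}n)$. By Markov's inequality it is enough to prove that
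\begin{equation}
\label{eq:Psi}
\bbE\Psi\le e^{(-0.371+o(1))n}.
\end{equation}

We first reduce to Gaussian couplings by Lindeberg's replacement method. Fix all couplings but one, $J_e$. Then $\Psi$ is a positive constant times $\exp(u(J_e/\sqrt{2d}))$, where $u(0)=0$ and the first three derivatives of $u$ are bounded by an absolute constant. By Taylor's formula,
\[e^{u(s)}=1+A_1s+A_2s^2+O\left(|s|^3e^{C|s|}\right),\qquad|A_1|,|A_2|\le C.\]
By \eqref{eq:law}, the mean of $\exp(u(J_e/\sqrt{2d}))$ is $1+A_2/(2d)+O(d^{-3/2})$, and the same holds if $J_e$ is standard Gaussian. Replacing one coupling thus changes $\bbE\Psi$ by a factor $1+O(d^{-3/2})$. As $|E|\le2dn$, replacing all of them changes it by a factor $e^{o(n)}$.

Assume from now on that the couplings are Gaussian. Let $P$ be $1/(2d)$ times the adjacency matrix of the graph on $X$ formed by the edges of $E$ with both ends in $X$. Then $\|P\|\le1$ and $\Tr P^2\le n/(2d)$. Write $P=P_+-P_-$ for its decomposition into positive and negative parts. By the Cauchy--Schwarz inequality,
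\[\Tr P_\pm\le\sqrt{n\Tr P^2}\le n/\sqrt{2d}.\]
The covariance matrix of $g=(g_x)_{x\in X}$ is $\mathrm{Id}-H+P$, where $H$ is diagonal and non-negative and accounts for the omitted edges. In particular $\Tr H\le2\eta n$.

Let $\zeta$ be a centred Gaussian vector with covariance $H+P_-$, independent of $g$. Then $\bbE\sum_x|\zeta_x|\le\sqrt{n\Tr(H+P_-)}=o(n)$. Since $\varphi$ is Lipschitz, Jensen's inequality, applied conditionally on $g$, gives
\[\bbE\Psi\le e^{o(n)}\,\bbE\exp\Bigg(\sum_{x\in X}\varphi(g_x+\zeta_x)\Bigg).\]
The vector $g+\zeta$ has covariance $\mathrm{Id}+P_+$. It is therefore distributed as the sum of a standard Gaussian vector and an independent centred Gaussian vector $\xi$ with covariance $P_+$. Integrating out the former and using \eqref{eq:G}, we obtain
\[\bbE\Psi\le e^{o(n)}\,\bbE\prod_{x\in X}G(\xi_x)\le e^{(-0.371+o(1))n}\,\bbE\left[e^{0.495\|\xi\|_2^2}\right].\]
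Finally, the eigenvalues of $P_+$ lie in $[0,1]$, so
\[\bbE\left[e^{0.495\|\xi\|_2^2}\right]=\det(\mathrm{Id}-0.99P_+)^{-1/2}\le e^{50\Tr P_+}=e^{o(n)}.\]
This proves \eqref{eq:Psi}.
\end{proof}

\end{document}
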